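# A short proof of the Nguyen–Sickel theorem on pointwise multipliers of Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Sickel solved a problem of Peetre by determining the pointwise multipliers of $B^s_{p,q}(\mathbb R^d)$ for all $0<p,q\le\infty$ and $s>d/p$. We give a short proof of their full theorem, including the limiting cases $s=d/p$. The function being multiplied is never cut into pieces. It enters only through its global norm and its local maxima, so no localization theory for Besov spaces is needed. The only theorem on Besov spaces that we quote is their classical description by differences.

## 1. The theorem

Throughout, $d\ge1$, $0<p,q\le\infty$, and
$$
s>d/p,\qquad\text{or}\qquad s=d/p>0\ \text{ and }\ q\le\min(1,p). \tag{H}
$$
We write $\|\cdot\|_p$ for the quasi-norm of $L_p(\mathbb R^d)$. Implied constants depend only on the parameters and on the fixed cutoff functions.

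**Besov spaces.** Fix $0\le\varphi_0\in C_c^\infty(\mathbb R^d)$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. For $k\ge1$ put $\varphi_k=\varphi_0(2^{-k}\cdot)-\varphi_0(2^{1-k}\cdot)$. Every $g\in\mathcal S'$ is the sum of the functions $g_k=\mathcal F^{-1}(\varphi_k\mathcal Fg)$. The space $B=B^s_{p,q}(\mathbb R^d)$ is defined by the translation-invariant quasi-norm
$$
\|g\|_B=\big\|\big(2^{ks}\|g_k\|_p\big)_{k\ge0}\big\|_{\ell_q}.
$$
We set $\|g\|_B=\infty$ if $g\notin B$.

Let $\Delta_hu=u(\cdot+h)-u$, where always $|h|<1$. For a nonnegative function $F$ of $h$, put
$$
[F]=\Big\|\Big(2^{ks}\sup_{|h|<2^{-k}}F(h)\Big)_{k\ge0}\Big\|_{\ell_q}.
$$
This functional is monotone and homogeneous, and $[F_1+F_2]\lesssim[F_1]+[F_2]$. We use the textbook fact that the Fourier definition of $B$ agrees with the classical one.

**Description by differences** ([T, Theorem 2.5.12]). *Let $s>d\max(0,1/p-1)$, which holds under (H), and let $n>s$ be an integer. Then $B$ consists of those $u\in L_{\max(1,p)}$ for which the right side below is finite, and*
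$$
\|u\|_B\asymp\|u\|_p+\big[\|\Delta_h^nu\|_p\big]. \tag{D}
$$

**Four quantities.** Fix an integer $m>s$ and nonnegative $\psi,\chi\in C_c^\infty(\mathbb R^d)$ such that $\chi\ne0$ and the translates $\psi_\mu=\psi(\cdot-\mu)$, $\mu\in\mathbb Z^d$, sum to $1$. For $f\in L_1^{\rm loc}$ and $c\in\ell_p(\mathbb Z^d)$, write
$$
G_c=\sum_\mu c_\mu\psi_\mu,\qquad D_c(h)=\Big\|\big(c_\mu\|\Delta_h^m(\psi_\mu f)\|_p\big)_\mu\Big\|_{\ell_p}.
$$
Define
$$
\begin{aligned}
\|f\|_M&=\sup_{\|g\|_B\le1}\|fg\|_B, &\qquad T(f)&=\sup_{\|c\|_{\ell_p}\le1}\|fG_c\|_B,\\
U(f)&=\sup_{y\in\mathbb R^d}\|\chi(\cdot-y)f\|_B, & N(f)&=\sup_{\|c\|_{\ell_p}\le1}\big(\|fG_c\|_p+[D_c]\big).
\end{aligned}
$$
Here $\|f\|_M$ is the quasi-norm of the multiplier space $M(B)$. By the closed graph theorem it is finite exactly when $fB\subset B$. The quantity $U$ is the quasi-norm of $B_{\rm unif}$. The quantity $N$ is that of the space $M^s_{p,q}$ of [NS], where the two terms are combined, equivalently, in an $\ell_q$-sum.

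**Theorem** (Nguyen–Sickel). *Assume (H), and let $f\in L_1^{\rm loc}(\mathbb R^d)$.*

* **(a)** *$\|f\|_M\asymp N(f)\asymp T(f)$. In particular, $M(B)=M^s_{p,q}$.*
* **(b)** *If $p\le q$, then $\|f\|_M\asymp U(f)$, that is, $M(B)=B_{\rm unif}$.*
* **(c)** *If $p=\infty$, then $\|f\|_M\asymp\|f\|_B$, that is, $M(B)=B$.*

Local integrability is no restriction: since $B\subset L_1^{\rm loc}$, every multiplier and every distribution in $B_{\rm unif}$ has this property.

The statement contains all the main theorems of [NS]. In the numbering of the arXiv version, (b) gives Theorem 1.2, (a) gives Theorems 1.5 and 1.6, and (c) gives Theorem 1.7. The second alternative in (H) gives Theorem 1.9.

## 2. Previous work and what is new

Strichartz [S] used differences to prove the analogue of (b) for Bessel potential spaces, which includes the case $p=q=2$. Peetre [P, p. 151] proved (b) for $1\le p=q\le\infty$, $s>d/p$, and posed the general problem. Sickel and Smirnov [SS] treated $1\le p\le q\le\infty$ by atomic decompositions. Further cases, due to Maz'ya–Shaposhnikova, Netrusov, Sickel and Triebel, are listed in [NS, Remark 1.3]. The complete solution is due to Nguyen and Sickel [NS].

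Later proofs concern Lie groups and need correspondingly heavier tools. Bruno, Peloso and Vallarino [BPV] adapt the difference method of [NS] for $p,q\ge1$, using heat kernel estimates. Calzi [C1, C2] works with paraproducts, and in the quasi-Banach range also with a discretization of the spaces. The most direct proof of the full Euclidean statement known to me is that of [NS].

That proof cuts up both factors, writing $fg=\sum_\mu(\psi_\mu f)(\phi_\mu g)$ with a second cutoff $\phi$, and applies the Leibniz rule to each piece. The differences of the pieces $\phi_\mu g$ must then be reassembled into $\|g\|_B$. This is its technical core ([NS, Proposition 3.6, Substep 1.2], reused in Proposition 3.10). It requires:

* a Littlewood–Paley expansion inside each difference;
* Peetre's maximal inequality;
* a pointwise estimate for differences of a cutoff times a band-limited function;
* a summation argument in four cases, according to $p$ and $q$.

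The remaining terms use the localization principle for $B^{s-\varepsilon}_{p,p}$. The cases $s=d/p$ and $p=\infty$ are treated separately, partly by quoting the theorem that $B$ is an algebra.

**What is new here is the proof, which removes the reassembly step altogether.** The idea is visible for first differences:
$$
|\Delta_h(fg)|\le\|f\|_\infty|\Delta_hg|+|g|\,|\Delta_hf|.
$$
The first term is controlled globally, with no cutoff. In the second, $g$ is merely a weight, so it can be replaced by its local maxima. Lemma 2 is the corresponding statement for differences of any order, and Lemma 1 says that the local maxima lie in $\ell_p$.

None of the four listed tools is used, nor is the localization principle. One argument covers all of (H), and the algebra property comes out as a by-product.

Several ingredients are borrowed. Doubling the order of the difference, taking local maxima as the coefficients $c_\mu$, and the elementary Steps 1, 2 and the Minkowski argument in Section 4 all appear in [NS]. Lemma 1 is a known embedding into a Wiener amalgam space, which [NS] derives from localization. We prove it directly, by a classical argument of Plancherel–Pólya–Nikol'skii type. Lemma 2 is a weighted form of the familiar estimate $\|fg\|_B\lesssim\|f\|_\infty\|g\|_B+\|g\|_\infty\|f\|_B$.

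## 3. Two lemmas

Fix a closed cube $Q$, with sides parallel to the axes, that contains all points within distance $3m$ of $\operatorname{supp}\psi$. The cubes $Q_\mu=Q+\mu$ cover $\mathbb R^d$ with bounded overlap. Hence, if each $u_\mu$ vanishes outside $Q_\mu$,
$$
\Big\|\sum_\mu u_\mu\Big\|_p\lesssim\big\|(\|u_\mu\|_p)_\mu\big\|_{\ell_p}. \tag{1}
$$
The two sides are equal if the $u_\mu$ have disjoint supports.

**Lemma 1.** *Every $g\in B$ is a continuous function, and*
$$
\|g\|_\infty\le\|g\|_W:=\Big\|\Big(\sup_{Q_\mu}|g|\Big)_\mu\Big\|_{\ell_p}\lesssim\|g\|_B .
$$

*Proof.* We first recall Nikol'skii's inequality: if $u\in\mathcal S$ has Fourier support in $\{|\xi|\le\rho\}$, then
$$
\|u\|_\infty\lesssim\rho^{d/p}\|u\|_p. \tag{2}
$$
Indeed, $u=u*\rho^d\Phi(\rho\,\cdot)$, where $\Phi$ is a fixed positive multiple of $\mathcal F^{-1}\varphi_0$. For $p\ge1$, Hölder's inequality gives (2). For $p<1$, it then follows from $\|u\|_\infty\lesssim\rho^d\|u\|_1\le\rho^d\|u\|_\infty^{1-p}\|u\|_p^p$.

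Choose $\eta\in\mathcal S$ with Fourier support in the unit ball and $|\eta|\ge1$ on $Q$. For example, take $\eta=2\Phi(\varepsilon\,\cdot)/\Phi(0)$ with $\varepsilon$ small. The Schwartz function $g_k\,\eta(\cdot-\mu)$ has Fourier support in $\{|\xi|\le2^{k+2}\}$, so (2) gives
$$
\sup_{Q_\mu}|g_k|\lesssim2^{kd/p}\|g_k\,\eta(\cdot-\mu)\|_p .
$$
Take the $\ell_p$ quasi-norm in $\mu$. Since $\|(\eta(x-\mu))_\mu\|_{\ell_p}$ is bounded in $x$, we get $\|g_k\|_W\lesssim2^{kd/p}\|g_k\|_p$. Thus, with $r=\min(1,p)$,
$$
\sum_k\|g_k\|_W^r\lesssim\sum_k\big(2^{kd/p}\|g_k\|_p\big)^r\lesssim\|g\|_B^r .
$$
The last step sums a geometric series if $s>d/p$, and uses $\ell_q\subset\ell_r$ if $s=d/p$. So $\sum_kg_k$ converges uniformly to $g$. Since $\|\cdot\|_W^r$ is countably subadditive, the lemma follows. ∎

**Lemma 2.** *Let $f\in L_\infty$ and $g\in B$, and put $g^*(x)=\sup_{|y|\le2m}|g(x+y)|$. Then*
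$$
\|fg\|_B\lesssim\|f\|_\infty\|g\|_B+\big[\|g^*\Delta_h^mf\|_p\big]. \tag{3}
$$

*Proof.* Every term in the binomial expansion of
$$
(XY-1)^{2m}=\big((X-1)Y+(Y-1)\big)^{2m}
$$
is divisible by $(Y-1)^m$ or by $(X-1)^m$, and has degree at most $2m$ in each variable. Apply the linear map $X^iY^j\mapsto f(x+ih)\,g(x+jh)$. It shows that $\Delta_h^{2m}(fg)(x)$ is a linear combination, with coefficients depending only on $m$, of the products
$$
f(x+ih)\,\Delta_h^mg(x+jh)\qquad\text{and}\qquad\Delta_h^mf(x+ih)\,g(x+jh),\qquad0\le i,j\le2m .
$$
We have $|g(x+jh)|\le g^*(x+ih)$. Translation invariance of $L_p$ therefore gives
$$
\|\Delta_h^{2m}(fg)\|_p\lesssim\|f\|_\infty\|\Delta_h^mg\|_p+\|g^*\Delta_h^mf\|_p .
$$
Also $fg\in L_{\max(1,p)}$ and $\|fg\|_p\le\|f\|_\infty\|g\|_p$. Now apply (D) to $fg$ with $n=2m$, and to $g$ with $n=m$. ∎

Since $g^*\le\|g\|_\infty$, the two lemmas and (D) give the algebra property:
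$$
\|fg\|_B\lesssim\|f\|_B\|g\|_B\qquad(f,g\in B). \tag{4}
$$

## 4. Proof of the theorem

### Part (a)

We show that $T(f)\lesssim\|f\|_M$, that $N(f)\lesssim T(f)$, and that $\|f\|_M\lesssim N(f)$. In each step we may assume that the right side is finite.

**Step 1: $T(f)\lesssim\|f\|_M$.** Let $\|c\|_{\ell_p}\le1$. The function $\Delta_h^m\psi$ is $O(|h|^m)$ and vanishes outside $Q$. By (1),
$$
\|G_c\|_p\lesssim1,\qquad\|\Delta_h^mG_c\|_p\lesssim|h|^m .
$$
Being also bounded, $G_c$ lies in $L_{\max(1,p)}$. Since $m>s$, we have $[\,|h|^m]<\infty$, and (D) gives $\|G_c\|_B\lesssim1$. Hence $\|fG_c\|_B\lesssim\|f\|_M$.

**Step 2: $N(f)\lesssim T(f)$.** Let $\|c\|_{\ell_p}\le1$, and fix an integer $L$ larger than the side length of $Q$. Suppose first that $c$ is supported in one coset of $L\mathbb Z^d$. Then the functions $c_\mu\Delta_h^m(\psi_\mu f)$ have disjoint supports, so $D_c(h)=\|\Delta_h^m(fG_c)\|_p$. By (D),
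$$
\|fG_c\|_p+[D_c]\lesssim\|fG_c\|_B\le T(f).
$$
A general $c$ is the sum of its restrictions to the $L^d$ cosets, and the left side satisfies a quasi-triangle inequality in $c$.

**Step 3: $\|f\|_M\lesssim N(f)$.** Take for $c$ the unit vector at $\mu$. This shows that $\psi_\mu f\in L_1\cap L_p$ and, by (D), that $\|\psi_\mu f\|_B\lesssim N(f)$. Lemma 1 and bounded overlap then give
$$
\|f\|_\infty\lesssim\sup_\mu\|\psi_\mu f\|_\infty\lesssim N(f).
$$

Now let $g\in B$ and put $c_\mu=\sup_{Q_\mu}|g|$. By Lemma 1, $\|c\|_{\ell_p}\lesssim\|g\|_B$. If $\Delta_h^m(\psi_\mu f)(x)\ne0$, then $x$ is within distance $m$ of $\operatorname{supp}\psi_\mu$, so $g^*(x)\le c_\mu$ by the choice of $Q$. Since $f=\sum_\mu\psi_\mu f$, it follows that
$$
g^*\,|\Delta_h^mf|\le\sum_\mu c_\mu\,|\Delta_h^m(\psi_\mu f)| .
$$
By (1), $\|g^*\Delta_h^mf\|_p\lesssim D_c(h)$. By homogeneity, $[D_c]\le N(f)\|c\|_{\ell_p}$. So (3) yields
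$$
\|fg\|_B\lesssim\|f\|_\infty\|g\|_B+[D_c]\lesssim N(f)\,\|g\|_B .
$$
This proves (a).

### Part (b)

Since $C_c^\infty\subset B$, translation invariance gives $U(f)\le\|\chi\|_B\|f\|_M$.

Conversely, suppose $U(f)<\infty$. Choose finitely many points $y_i$ such that $\sum_i\chi(\cdot-y_i)>0$ on $\operatorname{supp}\psi$. Then $\psi=\theta\sum_i\chi(\cdot-y_i)$ for some $\theta\in C_c^\infty$. Translating this identity by $\mu$ and using (4), we get
$$
\sup_\mu\|\psi_\mu f\|_B\lesssim U(f).
$$

Put $a_{k\mu}=2^{ks}\sup_{|h|<2^{-k}}\|\Delta_h^m(\psi_\mu f)\|_p$. By (D), both $\|\psi_\mu f\|_p$ and $\|(a_{k\mu})_k\|_{\ell_q}$ are $\lesssim U(f)$, uniformly in $\mu$. Let $\|c\|_{\ell_p}\le1$. Then $\|fG_c\|_p\lesssim U(f)$ by (1). Since $p\le q$, Minkowski's inequality gives
$$
[D_c]\le\Big\|\,\|c_\mu a_{k\mu}\|_{\ell_p(\mu)}\Big\|_{\ell_q(k)}\le\Big\|\,\|c_\mu a_{k\mu}\|_{\ell_q(k)}\Big\|_{\ell_p(\mu)}\lesssim U(f).
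$$
Thus $N(f)\lesssim U(f)$, and (a) gives $\|f\|_M\lesssim U(f)$.

### Part (c)

By (4), $\|f\|_M\lesssim\|f\|_B$. If $p=\infty$, then $1\in B$ by (D), so $\|f\|_B\le\|1\|_B\|f\|_M$. ∎
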